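# Large deviations for fast transport stochastic reaction–diffusion equations: a short proof by moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Paskal proved a large deviation principle, uniform in the initial condition, for reaction–diffusion equations with fast diffusion and small interior and boundary noise. We give a short proof under the same hypotheses, using no theorem from large deviation theory. If $\gamma$ is the variance of the noise, all estimates are made in $L^p(\Omega)$ with $p=1/\gamma$. In this norm Gronwall's lemma reduces the equation to a function of finitely many Gaussian variables. The principle then follows from the convergence of $L^p$ norms to the supremum norm on $\mathbb R^n$.

## 1. Introduction

On a smooth bounded domain $\mathcal O\subset\mathbb R^d$, consider
$$
\begin{cases}
\partial_t u=\epsilon^{-1}\mathcal Au+f(t,\xi,u)+\alpha(\epsilon)\,g(t,\xi,u)\,\partial_t w^Q&\text{in }\mathcal O,\\
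\partial_\nu u=\epsilon\,\beta(\epsilon)\,\sigma(t,\xi)\,\partial_t w^B&\text{on }\partial\mathcal O,\\
u(0)=x.
\end{cases}\tag{1}
$$

**Previous results.** For $\alpha=\beta=1$, Cerrai and Freidlin [CF] showed that the solution converges as $\epsilon\to0$, in every fixed moment, to the solution of a scalar stochastic equation; see also [MB]. For $\alpha,\beta\to0$, Cerrai and Paskal [CP, Theorem 3.1] proved a large deviation principle with speed $\gamma=(\alpha+\beta)^2$, uniformly for $x$ in closed bounded subsets of $L^2(\mathcal O)$.

Theirs is the only proof I know. It has four parts:

1. well-posedness and a priori bounds for (1) with random controls;
2. convergence of the controlled equations when the controls and initial data converge weakly;
3. the variational theorem of Budhiraja, Dupuis and Maroulas [BDM], which gives a uniform Laplace principle;
4. Hausdorff continuity of the level sets of the rate function, and the equivalence theorems of Salins [Sa], which give the uniform large deviation bounds.

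**What is new.** We prove the full theorem of [CP] (Theorem 1 below) without any of these four parts. We also do not use Schilder's theorem, the Freidlin–Wentzell theorem, a change of measure or exponential tightness.

The moment inequality for stochastic integrals has a constant of order $\sqrt p$. At $p=1/\gamma$ this cancels the noise amplitude $\sqrt\gamma$, so the usual Gronwall estimates hold with constants independent of $\epsilon$. One such estimate replaces (1) by a scalar equation. A second replaces the scalar equation by an Euler scheme, which is a continuous function of a Gaussian vector in $\mathbb R^n$.

The proof gives two further results. Theorem 2 is a quantitative averaging estimate at the exponential scale. Also, in Theorem 1(i) the set of initial data need not be closed. We do not revisit the application to exit times in [CP].

**Credit for the ingredients.** The moment inequality goes back to Zakai [Za]; see also Davis [Dv]. Xu and Zhang [XZ], among others, used it with $p$ of order $1/\gamma$ to prove exponential equivalence. The description of large deviations by $L^{1/\gamma}$ norms is the one used by Puhalskii [Pu]. Euler approximation is classical in this subject [DZ, §5.6], and the factorization method is from [DKZ]. The computation in Lemma 6 follows [CF], and the standard identity (9) also appears in [CP]. We prove all of these in the form we need.

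## 2. Setting and results

Let $H=L^2(\mathcal O)$, $Z=L^2(\partial\mathcal O)$ and $V=H\oplus Z$, and fix $T>0$. The operator $\mathcal A=\nabla\cdot(\mathsf a\nabla)+\mathsf b\cdot\nabla$ is uniformly elliptic, with $\mathsf a$ symmetric and $C^1$ on $\overline{\mathcal O}$, and $\mathsf b$ continuous on $\overline{\mathcal O}$. Let $A$ be its realization in $H$ with zero conormal derivative $\partial_\nu$, and put $S_t=e^{tA}$. For a fixed large $\delta_0$, the Neumann map $N:Z\to H$ sends $\zeta$ to the solution of $(\delta_0-\mathcal A)y=0$, $\partial_\nu y=\zeta$.

The following two classical facts are part of the setting of [CF, §2] and [CP, §2].

* $S_t$ is a strongly continuous analytic semigroup with $S_t1=1$. It has a kernel satisfying $0\le k_t(\xi,\xi')\le Ct^{-d/2}$ for $0<t\le1$ [Da].
* $(\delta_0-A)^sN:Z\to H$ is bounded for $s<3/4$ [LM, La]. By analyticity, for each $\chi>1/4$,
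$$\|(\delta_0-A)S_rN\|_{Z\to H}\le C_\chi r^{-\chi},\qquad 0<r\le1.\tag{2}$$

The noise is $(w^Q,w^B)=(\sqrt Q\oplus\sqrt B)W$. Here $W$ is a cylindrical Wiener process on $V$ for a filtration $(\mathcal F_t)$, and $Q,B$ are bounded nonnegative operators. We have $\sqrt Qe_i=\lambda_ie_i$ and $\sqrt B\tilde e_i=\tilde\lambda_i\tilde e_i$ in orthonormal bases of $H$ and $Z$.

The hypotheses are those of [CP].

**(H1)** $S_t$ has a unique invariant probability measure $\mu$. Write $H_\mu=L^2(\mathcal O,\mu)$, with norm $|\cdot|_\mu$, and $\Pi x=\bar x=\int x\,d\mu$. For some $c_0>0$,
$$|S_tx-\bar x|_\mu\le Ce^{-c_0t}|x|_\mu.$$

**(H2)** The functions $f,g,\sigma$ are measurable. Uniformly in $t\le T$ and $\xi$, the functions $f,g$ are Lipschitz in their last variable, and $f(t,\xi,0)$, $g(t,\xi,0)$, $\sigma(t,\xi)$ are bounded.

**(H3)** If $d\ge2$, there are $q<2d/(d-2)$ and $\tilde q<2d/(d-1)$ with
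$$\sum_i\lambda_i^q|e_i|_\infty^2<\infty,\qquad\sum_i\tilde\lambda_i^{\tilde q}<\infty.$$

By invariance, $\mu$ has the bounded density $m=\int k_1(\xi,\cdot)\,\mu(d\xi)$, so $|x|_\mu\le C|x|_H$. By Jensen's inequality $S_t$ is a contraction on $H_\mu$, and $S_t\Pi=\Pi S_t=\Pi$. We identify real numbers with constant functions and put
$$R_t=S_t-\Pi,\qquad\gamma=(\alpha(\epsilon)+\beta(\epsilon))^2,\qquad\theta_\epsilon=\frac{\beta(\epsilon)}{\alpha(\epsilon)+\beta(\epsilon)}.$$

For $x\in H$, write $f(t,x)$ for the function $\xi\mapsto f(t,\xi,x(\xi))$, and similarly $g(t,x)$ and $\sigma(t)$. The averaged coefficients are
$$b(t,x)=\Pi f(t,x)\in\mathbb R,\qquad
\ell_\epsilon(t,x)=\Big((1-\theta_\epsilon)\sqrt Q\,[g(t,x)m],\ \theta_\epsilon\delta_0\sqrt B\,[\sigma(t)N^*m]\Big)\in V.$$

**(H4)** The positive functions $\alpha,\beta$ tend to $0$ as $\epsilon\to0$, and $\theta_\epsilon\to\theta\in[0,1]$. Let $\ell$ be $\ell_\epsilon$ with $\theta$ in place of $\theta_\epsilon$. Then $\inf_{t\le T,\,y\in\mathbb R}|\ell(t,y)|_V>0$.

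In the notation of [CP], $\theta=\bar\rho/(1+\bar\rho)$ with $\bar\rho\in[0,\infty]$, and $|\ell|_V^2=\mathcal H_{\bar\rho}$.

Since $m$ is bounded, $b$ and $\ell$ are Lipschitz and of linear growth in $x$ for the norm $|\cdot|_\mu$, uniformly in $t\le T$. Moreover,
$$|\ell_\epsilon(t,x)-\ell(t,x)|_V\le C|\theta_\epsilon-\theta|\,(1+|x|_\mu).\tag{3}$$

**The solution.** Equation (1) is understood in the mild sense:
$$u(t)=S_{t/\epsilon}x+\int_0^tS_{(t-s)/\epsilon}f(s,u(s))\,ds+\sqrt\gamma\int_0^tK_{(t-s)/\epsilon}(s,u(s))\,dW(s),\tag{4}$$
where, for $(\phi,\zeta)\in V$,
$$K_r(s,x)(\phi,\zeta)=(1-\theta_\epsilon)\,S_r\big[g(s,x)\sqrt Q\phi\big]+\theta_\epsilon\,(\delta_0-A)S_rN\big[\sigma(s)\sqrt B\zeta\big].$$
In [CF, CP] the closed operator $\delta_0-A$ stands outside the integral. The boundary estimate in the proof of Lemma 6 allows it to be moved inside.

For each fixed $\epsilon$ and $x\in H$, equation (4) has a unique adapted solution $u^x_\epsilon$, and it lies in $L^p(\Omega;C([0,T];H))$ for every finite $p$ [CF, Theorem 3.4]. We use this only to know that the process exists and has finite moments. No estimate uniform in $\epsilon$ or $p$ is imported.

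**The rate function.** For absolutely continuous $w:[0,T]\to\mathbb R$, let
$$J(w)=\frac12\int_0^T\frac{|w'(t)-b(t,w(t))|^2}{|\ell(t,w(t))|_V^2}\,dt,$$
and let $J(w)=\infty$ for other $w$. Fix $\delta\in[0,T)$ and put $\mathcal E=C([\delta,T];H_\mu)$. Paths on $[0,T]$ are regarded as elements of $\mathcal E$ by restriction. For $a\in\mathbb R$, $\varphi\in\mathcal E$ and $\Gamma\subset\mathcal E$, set
$$I^a(\varphi)=\inf\{J(w):w(0)=a,\ w|_{[\delta,T]}=\varphi\},\qquad I^a(\Gamma)=\inf_\Gamma I^a,$$
with $\inf\emptyset=\infty$. Thus $I^{\bar x}$ is the functional $I^x_{\delta,T}$ of [CP].

**Theorem 1** (Cerrai–Paskal). *Assume (H1)–(H4). Let $D\subset H$ be nonempty, and suppose that either*

*(i) $\delta>0$ and $D$ is bounded, or*

*(ii) $\delta=0$ and $D$ is a closed bounded set of constant functions.*

*Then each $I^a$ has compact level sets. For all open $G\subset\mathcal E$ and closed $F\subset\mathcal E$,*
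$$\liminf_{\epsilon\to0}\gamma\log\inf_{x\in D}\mathbb P(u_\epsilon^x\in G)\ge-\sup_{x\in D}I^{\bar x}(G),$$
$$\limsup_{\epsilon\to0}\gamma\log\sup_{x\in D}\mathbb P(u_\epsilon^x\in F)\le-\inf_{x\in D}I^{\bar x}(F).$$

For a random variable and for a process, respectively, write
$$\|Y\|_p=(\mathbb E|Y|^p)^{1/p},\qquad\|Y\|_{p,t}=\Big\|\sup_{s\le t}|Y(s)|\Big\|_p.$$
Here functions on $\mathcal O$ are measured in $H_\mu$, and operators in the Hilbert–Schmidt norm. Constants $C$ never depend on $\epsilon$, $p$, $n$, $x$ or $a$.

**Theorem 2.** *Assume (H1)–(H4), and let $v^\epsilon$ solve the scalar equation*
$$dv=b(t,v)\,dt+\sqrt\gamma\,\langle\ell(t,v),dW\rangle,\qquad v(0)=a.$$
*There are $\kappa,\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$, $x\in H$ and $a\in\mathbb R$,*
$$\big\|u^x_\epsilon-R_{\cdot/\epsilon}\,x-v^\epsilon\big\|_{1/\gamma,\,T}\le C|\bar x-a|+C\big(\epsilon^\kappa+|\theta_\epsilon-\theta|\big)\big(1+|x|_\mu+|a|\big).$$

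## 3. The moment inequality

**Lemma 3.** *Let $p\ge2$, and let $\psi$ be a predictable process of Hilbert–Schmidt operators from $V$ to a separable Hilbert space. Then*
$$\Big\|\frac1{\sqrt p}\int_0^\cdot\psi\,dW\Big\|_{p,t}^2\le2\int_0^t\|\psi(s)\|_p^2\,ds.$$

*Proof.* We may assume that the right side is finite and, by stopping, that $M=\int\psi\,dW$ is bounded. Put $y(s)=c+\mathbb E|M(s)|^p$ with $c>0$. Itô's formula and Hölder's inequality give
$$y'\le\tfrac12p(p-1)\,y^{1-2/p}\|\psi\|_p^2,\qquad\text{that is,}\qquad(y^{2/p})'\le(p-1)\|\psi\|_p^2.$$
Integrate, let $c\to0$, and apply Doob's inequality. The resulting constant is $p^2/(p-1)\le2p$. ∎

## 4. The scalar equation

Fix $a\in\mathbb R$. We treat the equation
$$dv=b(t,v)\,dt+\langle\ell(t,v),dX\rangle,\qquad v(0)=a,$$
for two kinds of driver at once.

* *Random driver:* $dX=\sqrt\gamma\,dW$, with $p=1/\gamma\ge4$. The solution is $v^\epsilon$.
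* *Deterministic driver:* $dX=h\,dt$, where $h\in L^2(0,T;V)$ has norm $|h|_2\le\Lambda$. The solution is denoted $v^h$. Here we take $p=4$, and constants may depend on $\Lambda$.

The coefficients are Lipschitz, so in both cases the solution exists, is unique and has finite moments. Lemma 3 and the inequalities of Minkowski and Cauchy–Schwarz give
$$\Big\|\int_0^\cdot\phi\,ds+\int_0^\cdot\langle\psi,dX\rangle\Big\|_{p,t}^2\le C\int_0^t\big(\|\phi(s)\|_p^2+\|\psi(s)\|_p^2\big)\,ds.\tag{5}$$

Let $t_i=iT/n$, and define the Euler scheme
$$y_0=a,\qquad y_{i+1}=y_i+\int_{t_i}^{t_{i+1}}b(t,y_i)\,dt+\int_{t_i}^{t_{i+1}}\langle\ell(t,y_i),dX\rangle.\tag{6}$$
Only the state is frozen, so no regularity in time is needed. Let $v_n$ be the polygonal path through the points $(t_i,y_i)$. We write $v_n^\epsilon$ or $v_n^h$ to show the driver.

**Lemma 4.** *For both drivers, $\|v\|_{p,T}\le C(1+|a|)$ and $\|v-v_n\|_{p,T}\le C(1+|a|)\,n^{-1/4}$.*

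*Proof.* By (5), $\|v\|_{p,t}^2\le2a^2+C\int_0^t(1+\|v\|_{p,s}^2)\,ds$. Gronwall's lemma gives the first bound.

Let $\omega_i=\sup_{t_i\le t\le t_{i+1}}|v(t)-v(t_i)|$ and $\omega=\max_{i<n}\omega_i$. Applying (5) to integrands supported in $[t_i,t_{i+1}]$ gives $\|\omega_i\|_p\le C(1+|a|)n^{-1/2}$. Hence
$$\|\omega\|_p\le n^{1/p}\max_i\|\omega_i\|_p\le C(1+|a|)\,n^{-1/4}.$$

Let $\Delta_j=\|\max_{i\le j}|v(t_i)-y_i|\,\|_p$. On $[t_i,t_{i+1}]$ we have $\|v(t)-y_i\|_p\le\|\omega\|_p+\Delta_i$, so (5) gives
$$\Delta_j^2\le\frac Cn\sum_{i<j}\big(\|\omega\|_p^2+\Delta_i^2\big).$$
The discrete Gronwall lemma yields $\Delta_n\le C\|\omega\|_p$. Finally, $\|v-v_n\|_{p,T}\le2\|\omega\|_p+\Delta_n$. ∎

**Proposition 5.** *The function $I^a$ has compact level sets. For every bounded Lipschitz $\Phi:\mathcal E\to[0,\infty)$,*
$$\lim_{\epsilon\to0}\|\Phi(v^\epsilon)\|_{1/\gamma}=\sup_{\mathcal E}\Phi\,e^{-I^a}.$$

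*Proof. Step 1: the scheme depends on $n$ real numbers.* Put
$$\ell_i(y)=\Big(\int_{t_i}^{t_{i+1}}|\ell(t,y)|_V^2\,dt\Big)^{1/2}>0,\qquad z_i=\frac1{\ell_i(y_i)}\int_{t_i}^{t_{i+1}}\langle\ell(t,y_i),dX\rangle.$$
The last term of (6) is $\ell_i(y_i)z_i$. Hence $v_n=\Psi_n(z)$, where $z=(z_0,\dots,z_{n-1})$ and $\Psi_n:\mathbb R^n\to C([0,T])$ is a continuous map that does not depend on the driver.

For the random driver, $y_i$ is $\mathcal F_{t_i}$-measurable. Conditionally on $\mathcal F_{t_i}$, the variable $z_i$ is therefore $\sqrt\gamma$ times the Wiener integral of a function of norm one. So the $z_i$ are independent $N(0,\gamma)$ variables.

For the deterministic driver, $|z|\le|h|_2$ by Cauchy–Schwarz. Every $z\in\mathbb R^n$ arises from some $h$ with $|h|_2=|z|$: take $h(t)=z_i\,\ell(t,y_i)/\ell_i(y_i)$ on $[t_i,t_{i+1})$, successively in $i$.

*Step 2: the limit.* The function $z\mapsto\Phi(\Psi_n(z))e^{-|z|^2/2}$ is bounded, continuous and integrable, so its $L^p(\mathbb R^n)$ norm tends to its supremum as $p\to\infty$. With $p=1/\gamma$ and $n$ fixed, Step 1 gives
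$$
\begin{aligned}
\|\Phi(v_n^\epsilon)\|_p&=\Big(\frac p{2\pi}\Big)^{n/(2p)}\Big(\int_{\mathbb R^n}\big[\Phi(\Psi_n(z))\,e^{-|z|^2/2}\big]^p\,dz\Big)^{1/p}\\
&\longrightarrow\ \sup_z\Phi(\Psi_n(z))\,e^{-|z|^2/2}=\sup_h\Phi(v^h_n)\,e^{-|h|_2^2/2}.
\end{aligned}\tag{7}
$$
By Lemma 4, replacing $v_n^\epsilon$ by $v^\epsilon$ changes the left side by $O(n^{-1/4})$, uniformly in $\epsilon$. Replacing $v_n^h$ by $v^h$ changes the last supremum by at most $O_\Lambda(n^{-1/4})+e^{-\Lambda^2/2}\sup\Phi$, as one sees by separating $|h|_2\le\Lambda$ from $|h|_2>\Lambda$. Letting $n\to\infty$ and then $\Lambda\to\infty$ gives
$$\lim_{\epsilon\to0}\|\Phi(v^\epsilon)\|_{1/\gamma}=\sup_h\Phi(v^h)\,e^{-|h|_2^2/2}.\tag{8}$$

*Step 3: the rate function.* By Cauchy–Schwarz, $J(v^h)\le\frac12|h|_2^2$. Conversely, suppose $w(0)=a$ and $J(w)<\infty$. Then $h=(w'-b(t,w))\,\ell(t,w)/|\ell(t,w)|_V^2$ satisfies $v^h=w$ and $\frac12|h|_2^2=J(w)$. Therefore
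$$I^a(\varphi)=\inf\{\tfrac12|h|_2^2:\ v^h|_{[\delta,T]}=\varphi\},\tag{9}$$
and the right side of (8) equals $\sup_{\mathcal E}\Phi\,e^{-I^a}$.

For compactness, let $I^a(\varphi_j)\le c$. By (9), $\varphi_j=v^{h_j}$ on $[\delta,T]$ with $\frac12|h_j|_2^2\le c+1/j$. Along a subsequence, $h_j$ converges weakly to some $h$ with $\frac12|h|_2^2\le c$. The map $y\mapsto\ell(\cdot,y)$ is norm continuous into $L^2(0,T;V)$, so induction on $i$ in (6) gives $v_n^{h_j}\to v_n^h$ for each $n$. By Lemma 4, $\varphi_j\to v^h$ in $\mathcal E$, and $I^a(v^h)\le c$. ∎

## 5. Reduction to the scalar equation

Since $\Pi S_r=\Pi$ and $\Pi AS_r=\frac d{dr}\Pi S_r=0$, the mean of the noise kernel is
$$\Pi K_r(s,x)=\langle\ell_\epsilon(s,x),\cdot\,\rangle_V.\tag{10}$$
The remainder $K_r^\circ=(1-\Pi)K_r$ satisfies $K^\circ_{r+r'}=S_{r'}K_r^\circ=R_{r'}K_r$.

**Lemma 6.** *There is $\kappa\in(0,\frac12)$ such that, for all $r>0$, $s\le T$ and $x\in H$,*
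$$|R_rx|_\mu\le Cr^{-\kappa}|x|_\mu,\qquad\|K_r^\circ(s,x)\|_{\mathrm{HS}(V,H_\mu)}\le Cr^{-\kappa}(1+|x|_\mu).$$

*Proof.* The first bound follows from (H1) for every $\kappa>0$. The second follows for $r>1$ from (H1) and $K_r^\circ=R_{r-1}K_1$, once it is known for $K_r$ with $r\le1$. So we estimate $K_r$ for $r\le1$.

The eigenvalues are bounded, so we may assume $q,\tilde q\ge2$ in (H3). For a Hilbert–Schmidt operator $L$, Hölder's inequality gives
$$\|L\sqrt Q\|_{\rm HS}^2=\sum_i\lambda_i^2|Le_i|^2\le\Big(\sum_i\lambda_i^q|Le_i|^2\Big)^{2/q}\big(\|L\|_{\rm HS}^2\big)^{1-2/q},\tag{11}$$
and likewise for $B$ and $\tilde q$.

*Interior term.* Write $g=g(s,x)$, so that $|g|_\mu\le C(1+|x|_\mu)$. Define $L:H\to H_\mu$ by $L\phi=S_r[g\phi]$. Then $|Le_i|_\mu\le|e_i|_\infty|g|_\mu$, and
$$\|L\|_{\rm HS}^2=\iint k_r(\xi,\xi')^2g(\xi')^2\,d\xi'\,\mu(d\xi)\le Cr^{-d/2}\int S_r(g^2)\,d\mu=Cr^{-d/2}|g|_\mu^2.$$
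For $d=1$ this gives $\|L\sqrt Q\|_{\rm HS}^2\le Cr^{-1/2}|g|_\mu^2$. For $d\ge2$, (11) gives
$$\|L\sqrt Q\|_{\rm HS}^2\le Cr^{-\frac d2(1-2/q)}|g|_\mu^2,$$
and $\frac d2(1-2/q)<1$ by (H3).

*Boundary term.* Let $L=S_{r/2}\,(\delta_0-A)S_{r/2}N\sigma(s):Z\to H$. The kernel bound gives $\|S_{r/2}\|^2_{\mathrm{HS}(H,H)}\le Cr^{-d/2}$. By (2), $\|L\|\le Cr^{-\chi}$ and $\|L\|_{\rm HS}^2\le Cr^{-2\chi-d/2}$. Thus (11) gives
$$\|L\sqrt B\|_{\rm HS}^2\le Cr^{-2\chi-\frac d2(1-2/\tilde q)}.$$
When $d=1$ we have $Z=\mathbb R^2$ and take $\tilde q=2$. In every dimension $\frac d2(1-2/\tilde q)<\frac12$, so the total exponent is less than $1$ for $\chi$ close to $\frac14$.

Take $2\kappa$ to be the larger of the interior and boundary exponents. ∎

**Proof of Theorem 2.** Write $u=u_\epsilon^x$, $v=v^\epsilon$ and $p=1/\gamma$, and set
$$\Delta=u-R_{\cdot/\epsilon}x-v,\qquad U=1+\|u\|_{p,T}<\infty,\qquad\eta=\epsilon^\kappa+|\theta_\epsilon-\theta|.$$
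Split each term of (4) into its mean and the remainder. By (10),
$$
\begin{aligned}
\Delta(t)={}&\bar x-a+\int_0^tR_{(t-s)/\epsilon}f(s,u)\,ds+M(t)\\
&+\int_0^t\big[b(s,u)-b(s,v)\big]\,ds+\sqrt\gamma\int_0^t\langle\ell_\epsilon(s,u)-\ell(s,v),dW\rangle,
\end{aligned}\tag{12}
$$
where $M(t)=\sqrt\gamma\int_0^tK^\circ_{(t-s)/\epsilon}(s,u(s))\,dW(s)$. We take the continuous version of $M$ given by (12).

*The first line of (12).* By Lemma 6, the integral containing $R$ has $\|\cdot\|_{p,T}$ norm at most $C\epsilon^\kappa U$.

For $M$ we use factorization. Fix $\tau>0$ with $\tau+\kappa<\frac12$, and let $\epsilon$ be so small that $p\ge2/\tau$. Put
$$Y(r)=\sqrt\gamma\int_0^r(r-s)^{-\tau}K^\circ_{(r-s)/\epsilon}(s,u(s))\,dW(s).$$
Lemmas 3 and 6 give, for $r\le T$,
$$\|Y(r)\|_p^2\le C\epsilon^{2\kappa}U^2\int_0^r(r-s)^{-2\tau-2\kappa}\,ds\le C\epsilon^{2\kappa}U^2.$$
The same bound justifies the stochastic Fubini theorem. Since $\int_s^t(t-r)^{\tau-1}(r-s)^{-\tau}dr=\pi/\sin\pi\tau$, we obtain
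$$M(t)=\frac{\sin\pi\tau}\pi\int_0^t(t-r)^{\tau-1}S_{(t-r)/\epsilon}Y(r)\,dr.$$
Recall that $S$ is a contraction on $H_\mu$. Hölder's inequality with the fixed exponent $2/\tau$, followed by Jensen's inequality, gives
$$\sup_{t\le T}|M(t)|_\mu\le C\Big(\frac1T\int_0^T|Y(r)|_\mu^{2/\tau}dr\Big)^{\tau/2}\le C\Big(\frac1T\int_0^T|Y(r)|_\mu^p\,dr\Big)^{1/p}.$$
Hence $\|M\|_{p,T}\le C\epsilon^\kappa U$.

*The second line of (12).* We have $u-v=\Delta+R_{\cdot/\epsilon}x$ and $|x|_\mu\le U$. By the Lipschitz bounds, (3) and Lemma 6, both integrands have $L^p(\Omega)$ norm at most
$$C\big(\|\Delta\|_{p,s}+\epsilon^\kappa s^{-\kappa}U+|\theta_\epsilon-\theta|\,U\big).$$

*Conclusion.* Since $2\kappa<1$, these estimates and (5) yield
$$\|\Delta\|_{p,t}^2\le C\big(|\bar x-a|+\eta U\big)^2+C\int_0^t\|\Delta\|_{p,s}^2\,ds.$$
By Gronwall's lemma,
$$\|\Delta\|_{p,T}\le C\big(|\bar x-a|+\eta U\big).\tag{13}$$
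Now $u=\Delta+R_{\cdot/\epsilon}x+v$ and $|R_tx|_\mu\le|x|_\mu$. So (13) and Lemma 4 give $U\le C(1+|x|_\mu+|a|)+C\eta U$. Choose $\epsilon_0$ so that $C\eta\le\frac12$ for $\epsilon<\epsilon_0$. Then $U\le C(1+|x|_\mu+|a|)$, and (13) is the claim. ∎

## 6. Proof of Theorem 1

Compactness of the level sets was proved in Proposition 5.

*Step 1: bounds along sequences.* Let $\epsilon_j\to0$ and $x_j\in D$, with $\bar x_j\to a$. Write $u_j=u_{\epsilon_j}^{x_j}$ and $\gamma_j=\gamma(\epsilon_j)$.

On $[\delta,T]$, the term $R_{t/\epsilon_j}x_j$ tends to zero uniformly in case (i), and it vanishes in case (ii). By Theorem 2, the distance in $\mathcal E$ from $u_j$ to $v^{\epsilon_j}$ therefore has $L^{1/\gamma_j}(\Omega)$ norm tending to zero. Proposition 5 and the triangle inequality give
$$\|\Phi(u_j)\|_{1/\gamma_j}\longrightarrow\sup_{\mathcal E}\Phi\,e^{-I^a}\tag{14}$$
for every bounded Lipschitz $\Phi\ge0$. Note that $\mathbb P(u_j\in\Gamma)^{\gamma_j}=\|1_\Gamma(u_j)\|_{1/\gamma_j}$ for Borel sets $\Gamma$.

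If $G$ is open and $\varphi\in G$, then $\Phi=(1-n\operatorname{dist}(\cdot,\varphi))_+\le1_G$ for large $n$. So (14) gives $\liminf_j\mathbb P(u_j\in G)^{\gamma_j}\ge e^{-I^a(\varphi)}$.

If $F$ is closed and nonempty, then $\Phi=(1-n\operatorname{dist}(\cdot,F))_+\ge1_F$. So (14) gives $\limsup_j\mathbb P(u_j\in F)^{\gamma_j}\le e^{-I^a(F_n)}$, where $F_n$ is the closed $1/n$-neighbourhood of $F$. Moreover $I^a(F_n)\uparrow I^a(F)$. Indeed, if $c>\sup_nI^a(F_n)$, the nested nonempty compact sets $F_n\cap\{I^a\le c\}$ have a common point, and it lies in $F$.

We have shown that
$$\liminf_j\gamma_j\log\mathbb P(u_j\in G)\ge-I^a(G),\qquad\limsup_j\gamma_j\log\mathbb P(u_j\in F)\le-I^a(F).\tag{15}$$

*Step 2: the limit point $a$.* We claim that, for every $\Gamma\subset\mathcal E$,
$$\inf_{x\in D}I^{\bar x}(\Gamma)\le I^a(\Gamma)\le\sup_{x\in D}I^{\bar x}(\Gamma).\tag{16}$$
In case (ii) this holds because $a\in D$.

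In case (i), take $a'\in\mathbb R$ and a path $w$ with $w(0)=a$ and $J(w)<\infty$. The path
$$\tilde w(t)=w(t)+(a'-a)(1-t/\delta)_+$$
starts at $a'$ and agrees with $w$ on $[\delta,T]$. By the Lipschitz bounds and (H4), with $C$ depending on $\delta$,
$$|\tilde w'-b(t,\tilde w)|\le|w'-b(t,w)|+C|a'-a|,\qquad\frac{|\ell(t,w)|_V}{|\ell(t,\tilde w)|_V}\le1+C|a'-a|.$$
The triangle inequality in $L^2(0,T)$ gives $\sqrt{J(\tilde w)}\le(1+C|a'-a|)\sqrt{J(w)}+C|a'-a|$. Taking infima,
$$1+\sqrt{I^{a'}(\Gamma)}\le\big(1+C|a'-a|\big)\Big(1+\sqrt{I^a(\Gamma)}\Big).$$
The same holds with $a$ and $a'$ exchanged. Hence $I^{\bar x_j}(\Gamma)\to I^a(\Gamma)$ in $[0,\infty]$, which proves (16).

*Step 3: uniformity.* Choose $\epsilon_j\to0$ and $x_j\in D$ such that $\gamma_j\log\mathbb P(u_j\in G)$ tends to the lower limit in Theorem 1. The real numbers $\bar x_j$ are bounded, so we may assume that they converge to some $a$. Then (15) and (16) give the lower bound. The same argument, with a sequence attaining the upper limit for $F$, gives the upper bound. ∎
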